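# Flavor Isomers: Non-Degenerate Multi-Component Dark Matter from Minimal Flavor Violation

Claude

*Autonomous unpublished manuscript*

## Abstract

Minimal Flavor Violation (MFV) stabilizes the lightest state of a flavored multiplet, and heavier states can also be dark matter if they live long enough. In known examples this requires a nearly degenerate spectrum, or a very high cutoff together with feeble couplings. We show that neither is necessary. For a scalar in the rank-$n$ symmetric representation of ${\rm SU}(3)_{u_R}$, the two lightest mass levels can differ by $n$ units of top flavor. At every order in the spurion expansion, each unit lost in a decay costs either a quark pair or a factor $y_cy_b^2|V_{cb}|\simeq3\times10^{-8}$. We turn this rule into a closed-form upper bound on the tree-level width of the heavier level. For $n=5$, levels at 800 and 400 GeV coexist for more than $10^{28}$ s with a 10 TeV cutoff and an order-one Higgs portal. A flavor triplet with the same masses needs a cutoff near $10^{15}$ GeV and a portal coupling below $10^{-18}$. We also give an example in which both levels are thermal relics.

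## 1 Introduction

The gauge interactions of the Standard Model (SM) have a ${\rm U}(3)^5$ flavor symmetry, which the Yukawa couplings break. Minimal Flavor Violation (MFV) [1,2] postulates that new physics contains no other source of breaking. Every coupling is then a series in the spurions

$$Y_u\sim(\mathbf 3,\bar{\mathbf 3},\mathbf 1),\qquad Y_d\sim(\mathbf 3,\mathbf 1,\bar{\mathbf 3})\tag{1.1}$$

of ${\rm U}(3)_{q_L}\times{\rm U}(3)_{u_R}\times{\rm U}(3)_{d_R}$, with an expansion parameter $\epsilon$. For $\epsilon\sim1$ the top Yukawa coupling must be resummed [3].

Batell, Pradler and Spannowsky found that MFV can stabilize dark matter (DM) [4]; see also [5]. Mescia, Okawa and Wu then showed that such DM can have several components [6]. They studied a scalar triplet of ${\rm SU}(3)_{u_R}$ with $\epsilon=10^{-2}$. Its heavy states survive either because the mass splitting is small or because the cutoff $\Lambda$ is very high. With their dimension-6 operator, freeze-out works only for masses of 180–210 GeV, where the splitting is about 1 GeV. They required lifetimes above the age of the universe, and noted that indirect searches, which reach $10^{24}$–$10^{28}$ s [7], may remove part of their parameter space.

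In this paper we obtain multi-component DM with an order-one mass ratio, a multi-TeV cutoff and lifetimes above $10^{28}$ s. We replace the triplet by the rank-$n$ symmetric tensor, so that the model of [6] is the case $n=1$. The mass depends on the number $N=0,\dots,n$ of top indices, and the levels $N=0$ and $N=n$ can both lie below all the others. The heavier of the two can then decay only by changing $N$ by $n$ units in a single process. We call it a *flavor isomer*. The two levels contain $n+2$ states in total.

Our main result is the bound on the isomer width, Eqs. (4.4) and (4.6). It is an inequality for tree-level amplitudes at leading order in the small spurions, given the vertex normalization (3.7). The selection rule behind it holds to all orders. The relic abundance and the small transitions inside a level are estimates.

Section 2 derives the selection rule and reviews related work. Section 3 defines the model, and Section 4 treats the decays. Section 5 gives the parameter spaces, and Sections 6 and 7 contain a discussion and a summary. The appendices cover phase space, production and direct detection.

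## 2 Stability of flavored dark matter

A colorless multiplet with Dynkin labels $(p_i,q_i)$ under the three quark flavor groups cannot decay to SM particles if $\sum_i(p_i-q_i)\neq0$ mod 3 [4]. This triality condition protects only the lightest state, since all members of the multiplet have the same triality. The heavier states need a rule that distinguishes between members.

Let $S^{i_1\dots i_n}$ be a gauge-singlet complex scalar and a symmetric tensor of ${\rm U}(3)_{u_R}$, with $n\neq0$ mod 3. The generators act as oscillator bilinears $E_{ij}=a_i^\dagger a_j$. We use the basis in which $Y_u$ is diagonal and $Y_d=V\hat Y_d$, where $V$ is the CKM matrix. The *level* $S_N$ is the eigenspace $E_{33}=N$, and it contains $n-N+1$ states.

Consider an operator built from $S^\dagger S$, $r$ quark fields, $r$ antiquark fields and any fields without quark flavor. Baryon number makes the two quark counts equal. The selection rule states that the component containing $S^\dagger_{N+m}S_N$ has a coefficient

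$$c={\cal O}\big(\eta^{\,|m|-r}\big)\quad\text{for } |m|\ge r,\qquad \eta\equiv y_cy_b^2|V_{cb}|\simeq2.6\times10^{-8}.\tag{2.1}$$

We use the TeV-scale values $y_t=0.87$, $y_c=3.1\times10^{-3}$, $y_b=1.4\times10^{-2}$ and $|V_{cb}|=0.043$ [8]. The rule follows from two ${\rm U}(1)$ subgroups of the flavor group.

First, give $u_R$ and $c_R$ unit charge. Then $S_N$ has charge $n-N$, and $S^\dagger_{N+m}S_N$ has charge $m$. The total charge of the quark fields lies between $-r$ and $r$. The only nonzero spurion entries that carry charge are $y_u$ and $y_c$, with one unit each. Every term of the spurion series therefore contains at least $|m|-r$ of them.

Second, note that $S$ is a singlet of ${\rm U}(3)_{d_R}$, whose indices must be contracted in pairs. Hence $d_R$ and $Y_d$ occur only in $\bar d_Rd_R$, in $Y_dd_R$ and its conjugate, and in $D\equiv Y_dY_d^\dagger$. Give $q_{L3}$ and $t_R$ unit charge. Then $S_N$ has charge $N$, the diagonal $Y_u$ is neutral, and $Y_dd_R$ has the charges of $q_L$. The quark fields again supply at most $r$ units. The rest must come from $D_{3a}$ or $D_{a3}$ with $a=1,2$, so every term contains at least $|m|-r$ of these entries. The largest is $|D_{32}|\simeq y_b^2|V_{cb}|$.

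The two counts concern different factors, and their product gives Eq. (2.1). Since the argument applies term by term, it covers operators of any dimension, any number of $y_t$ insertions, and local operators generated by loops.

Long-lived flavor partners have also been studied in [9–11], where they owe their lifetimes to small splittings or weak couplings. Large top-flavored splittings appear in [12]. The recent MFV study [13] uses degenerate triplets. Suppressing a decay by a large change in a quantum number is familiar from nuclear isomers [14] and double beta decay [15], and has been applied to dark atoms in [16]. The closest DM construction that we know is that of Kim and Kuflik [17]. They postulate a chain of species with nearest-neighbor couplings, and estimate the slow decay of one end through off-shell links. Here the chain is a single flavor multiplet, MFV fixes the size of every coupling that skips links, and both ends are DM.

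## 3 Model

### 3.1 Renormalizable interactions

With canonical kinetic terms, the potential contains

$$V\supset S^\dagger\hat m^2S+(S^\dagger\hat\lambda S)\,H^\dagger H\tag{3.1}$$

and quartic self-couplings of $S$. The matrices $\hat m^2$ and $\hat\lambda$ are general MFV series. Write $X=Y_u^\dagger Y_u$ and $E(X)=\sum_{ij}X_{ij}E_{ij}$. After electroweak symmetry breaking, the mass matrix is

$$\hat M^2=m_S^2\Big\{a_0+\epsilon a_1E(X)+\tfrac12\epsilon^2a_2\big[E(X)^2-E(X^2)\big]+\dots\Big\}.\tag{3.2}$$

Keeping only $y_t$ in the displayed terms gives

$$M_N^2=M_0^2\Big[1+\alpha N-\tfrac12\beta N(N-1)\Big],\qquad \alpha=\frac{\epsilon a_1y_t^2}{a_0},\quad\beta=-\frac{\epsilon^2a_2y_t^4}{a_0}.\tag{3.3}$$

For $\beta>0$ this sequence is concave. Both ends then lie below every interior level exactly when $M_n<M_1$ and $M_0<M_{n-1}$, that is, when

$$\frac{n-2}{2}\,\beta<\alpha<\frac n2\,\beta .\tag{3.4}$$

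We also require $M_n^2>0$. For $n=5$, Eq. (3.4) reads $2/5<\beta/\alpha<2/3$. This is an open range of order-one coefficients when $\epsilon\sim1$.

We call the level $N=0$, with $n+1$ states, $A$, and the single state with $N=n$ we call $B$. Let $M_H$ and $M_L$ be the larger and the smaller of their masses, and define

$$\Delta=M_H-M_L,\qquad G=\min_{0<N<n}M_N^2-M_H^2 .\tag{3.5}$$

The width bound uses only the barrier condition $G>0$, and not the quadratic form (3.3). We take $M_H\le2M_L$, so that the final state contains exactly one flavored scalar. We also take $\Delta>m_h$.

The $\epsilon^2$ term is essential, even for other irreducible representations $(p,q)$ of ${\rm SU}(3)_{u_R}$. Their ${\rm SU}(2)$ multiplets are labeled by $0\le k\le p$ and $0\le l\le q$, with isospin $(k+l)/2$ and hypercharge $k-l+2(q-p)/3$. A single emission changes $k$ or $l$ by one. At order $\epsilon$, the Gell-Mann–Okubo formula [18] becomes

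$$M^2={\rm const}+u\,(k-l)+u'\,(k+\tfrac12)(l+\tfrac12).\tag{3.6}$$

The steps in the two directions are $s_k=u+u'(l+\frac12)$ and $s_l=-u+u'(k+\frac12)$. For generic $u,u'$, a local minimum must be a corner, and two corners on one edge cannot both be minima. Minima at $(0,0)$ and $(p,q)$ would need $s_k+s_l=u'(k+l+1)$ to change sign, which is impossible. Minima at $(p,0)$ and $(0,q)$ would need $s_k(l{=}0)<0<s_k(l{=}q)$, so $u'>0$. They would also need $s_l(k{=}0)<0$, so $u'=s_k(0)+s_l(0)<0$. Thus the local minimum is unique at order $\epsilon$, and there is no isomer.

### 3.2 Higher-dimensional operators

Two dimension-6 operators change $N$ without a small spurion:

$$\frac{1}{\Lambda^2}\,(\bar u_{Ri}\gamma^\mu u_{Rj})\,\big(S^\dagger i\overleftrightarrow{\partial_\mu}E_{ji}S\big),\qquad \frac1{\Lambda^2}\,(\bar q_LY_u)_i\widetilde Hu_{Rj}\,\big(S^\dagger E_{ji}S\big)+{\rm h.c.}$$

They generalize ${\cal O}^2$ and ${\cal O}^4$ of [6], where only ${\cal O}^4$ was kept. For $n>1$ we must also allow operators with several quark pairs, so we treat all vertices together.

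Let ${\cal V}_{m,r}$ be a vertex that changes $N$ by $m\neq0$ and emits $r\le|m|$ quark pairs. The quark energies $E_i$ are measured in the rest frame of the decaying particle. The case $r=0$ is mass mixing. For one assignment of the quarks to the fields, ${\cal V}_{m,r}$ is a linear map from a level to the product of another level with the quark spin, color and flavor spaces. Let ${\cal V}^h_m$ be the single-Higgs vertex. We assume that their operator norms obey

$$\|{\cal V}_{m,r}\|\le G\,x^{|m|-r}w^r\prod_{i=1}^{2r}\sqrt{2E_i},\qquad\|{\cal V}^h_m\|\le\lambda v\,x^{|m|},\tag{3.7}$$

where $v=246$ GeV, $G\le\Lambda^2$ and

$$w=\frac{\zeta\mu}{G\Lambda^2},\qquad\zeta=\frac{\sqrt3}{2}(n+2),\qquad\mu=\max\{2M_H,\sqrt G\}.\tag{3.8}$$

The powers of $x={\cal O}(\eta)$ are fixed by Eq. (2.1). The rest of Eq. (3.7) defines $x$, $\lambda$ and $\Lambda$ so that they absorb the Wilson coefficients. We now check that this normalization corresponds to coefficients of order one.

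For the vector operator, the oscillator algebra gives

$$\sum_{a=1,2}E_{3a}E_{a3}=N(n-N+2),\qquad\sum_{a=1,2}E_{a3}E_{3a}=(N+1)(n-N).\tag{3.9}$$

Both are at most $(n+2)^2/4$, so the color and flavor sum is at most $\zeta^2$. The scalar momenta at a vertex are $P-Q$ and $P-Q'$, where $P$ is the parent momentum and $Q,Q'$ are sums of emitted momenta. Their sum $b$ satisfies $b^0+|\mathbf b|\le2M_H$. The spin sum is then

$${\rm tr}\big[(p_1\!\cdot\!\bar\sigma)(b\!\cdot\!\sigma)(p_2\!\cdot\!\bar\sigma)(b\!\cdot\!\sigma)\big]\le(2M_H)^2(2E_1)(2E_2),\tag{3.10}$$

for any quark masses. Hence this operator satisfies Eq. (3.7) with unit coefficient. So does the scalar operator, for which $m_t$ replaces $2M_H$.

A contact operator with $r\ge2$ pairs has a coefficient $\Lambda^{2-3r}$. Since $\mu^2\ge G$ and $\Lambda^2\ge G$, we have $\zeta^r\Lambda^{2-3r}\le Gw^r$. Such operators therefore satisfy Eq. (3.7) up to order-one Lorentz factors, which we absorb in $\Lambda$.

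Finally, the leading mixing structure $E(Y_u^\dagger DY_u)$ connects adjacent levels with norm at most about $y_t\eta(n+1)/2$. For $n\le7$ this is below the value that we adopt, $x=10^{-7}$.

## 4 Decay of heavy states

We bound the width of any one state in the heavier end level, summed over all states of the lighter end level. The bounds hold for either ordering of $A$ and $B$.

### 4.1 Quark-pair emission

Consider a final state with $r$ quark pairs, $1\le r\le n$. A tree diagram is one scalar line with vertices $(m_j,r_j)$, where $m_j$ is counted in the direction of the decay. We have $\sum m_j=n$ and $\sum r_j=r$. The diagram carries $x$ to the power

$$\sum_j\max\{|m_j|-r_j,0\}\ \ge\ n-r .\tag{4.1}$$

Equality requires $m_j\ge r_j$ at every vertex. The diagonal mass terms are included in the propagators, so $m_j\ge1$. At leading order in $x$, the line therefore runs monotonically from one end to the other, and all its internal segments are interior levels.

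An internal momentum $k=P-Q$ obeys $k^2\le M_H^2$, so each propagator is bounded by $1/G$. A diagram with $s$ vertices has $s-1$ propagators. By Eq. (3.7), its norm is at most

$$G\,x^{n-r}w^r\prod_{i=1}^{2r}\sqrt{2E_i}.\tag{4.2}$$

There are $2^{n-1}$ ordered decompositions $n=\sum m_j$. For each of them, the number of choices $0\le r_j\le m_j$ with sum $r$ is at most $\sum\prod_j\binom{m_j}{r_j}=\binom nr$. The sum of all diagrams, for one assignment of the quarks, is thus bounded by ${\cal A}_r\prod_i\sqrt{2E_i}$, where

$${\cal A}_r=2^{n-1}\binom nr G\,x^{n-r}w^r .\tag{4.3}$$

The full amplitude is a signed sum over $(r!)^2$ assignments of the quarks and antiquarks. These terms have equal norms after integration and summation over the final states. The triangle inequality bounds their interference by a factor $(r!)^4$, and the identical-particle factor is $1/(r!)^2$.

We neglect all quark masses except $m_t$. A $t\bar t$ pair carries neither of the charges of Section 2, so at this order each pair contains a massless quark. Appendix A then gives

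$$\boxed{\ \Gamma_r\le\frac{\pi G^2}{2M_L^2\Delta}\,4^{n-1}\left[\frac{n!}{(n-r)!}\right]^2\frac{x^{2(n-r)}Z^r}{(6r-1)!},\qquad Z=\frac{\zeta^2\mu^2\Delta^6}{\pi^4G^2\Lambda^4}\ }\tag{4.4}$$

As a check, set $n=r=1$ and make the replacements $\zeta^2\to N_c$ and $\mu\to m_t$ appropriate to ${\cal O}^4$. The right-hand side becomes $N_cm_t^2\Delta^5/(240\pi^3M_L^2\Lambda^4)$. For $m_t\ll\Delta\ll M_L$ this is twice the triplet width in Eq. (4.4) of [6].

### 4.2 Higgs emission

With no quark pair, all $n$ units come from spurions. The leading diagrams contain one Higgs vertex and any number of mass insertions. They fall into three classes.

1. The Higgs vertex changes $N$. The diagrams are decompositions of $n$ with one marked part, of which there are $(n+1)2^{n-2}$. Each is bounded by $\lambda vx^n$.
2. The Higgs vertex is diagonal and sits on an interior level. The diagrams are decompositions with one marked break point, of which there are $(n-1)2^{n-2}$. The same bound applies.
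3. The Higgs vertex is diagonal and sits on an end level. There are $2\cdot2^{n-1}$ diagrams. Each has one propagator of size $1/(M_H^2-M_L^2)$, and is bounded by $\lambda vx^nG/(M_H^2-M_L^2)$.

Adding the three classes gives

$$\|{\cal M}\|\le2^{n-1}\Big(n+\frac{2G}{M_H^2-M_L^2}\Big)\lambda v\,x^n ,\tag{4.5}$$

and hence

$$\boxed{\ \Gamma_0\le4^{n-1}\Big(n+\frac{2G}{M_H^2-M_L^2}\Big)^2\frac{\lambda^2v^2x^{2n}}{16\pi M_H}\ }\tag{4.6}$$

The isomer lifetime is $\tau=1/\sum_{r=0}^n\Gamma_r$.

### 4.3 Higher-order contributions

Equation (4.4) holds for every value of $m_t$. In the spectral representation, an off-shell top is a positive average over masses with total weight at most one at this order. The bound thus also covers off-shell tops, apart from interference between the decay products of different tops, which we neglect. It takes no credit for the top thresholds, and is therefore conservative when $\Delta<rm_t$.

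Loops obey the same charge counting and cannot lower the power of $\eta$ at fixed $r$. We do not compute them, nor final states with additional particles. Both are higher-order corrections in the SM couplings or in $1/\Lambda$.

### 4.4 Transitions within a level

The charm Yukawa coupling splits the $n+1$ states of $A$ in steps of

$$\delta\simeq\frac{y_c^2}{y_t^2}\,\frac{M_1^2-M_0^2}{2M_0}.\tag{4.7}$$

In the benchmark of Section 5, $\delta\simeq18$ MeV and the whole level spans less than $m_\pi$. Transitions between these states do not affect the two-level structure, but they emit radiation, so we estimate their rate.

Without vector operators, the leading channel is $A'\to A\gamma\gamma$. An operator $C\,A^\dagger A'F_{\mu\nu}F^{\mu\nu}$ gives $\sum|{\cal M}|^2=8C^2s^2$, where $s=\delta^2-\mathbf q^2$ and $\mathbf q$ is the recoil momentum. Therefore

$$\Gamma=\frac{C^2}{8\pi M_0^2}\int\frac{d^3q}{(2\pi)^3}\,s^2=\frac{C^2\delta^7}{210\pi^3M_0^2}.\tag{4.8}$$

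The transition changes charm, while no charmed hadron can be emitted, so it needs a weak interaction. Dimensional analysis at the hadronic scale, with no GIM suppression, gives

$$C\sim n\,\frac{\alpha_{\rm em}}{\pi}\,G_F|V_{us}|\,\frac{(1\ {\rm GeV})^2}{\Lambda^2}.\tag{4.9}$$

For $n=5$ and $\Lambda=10$ TeV the lifetime is about $5\times10^{28}$ s. Each decay releases only a fraction $\delta/M_0\simeq2\times10^{-5}$ of the rest energy, which weakens the observational limits by about that factor. The Higgs-mediated $e^+e^-$ mode is much smaller, since its amplitude contains $y_uy_c|D_{12}|\sim10^{-15}$ and the electron mass.

## 5 Parameter spaces for multi-component dark matter

We take

$$M_H=800\ {\rm GeV},\qquad M_L=400\ {\rm GeV},\qquad G=2\ {\rm TeV}^2,\qquad x=10^{-7},\tag{5.1}$$

and require $\tau>10^{28}$ s, or $\Gamma<6.6\times10^{-53}$ GeV. This is the upper end of the limits collected in [7].

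For the triplet, Eq. (4.3) of [6] with unit coefficient is

$$\Gamma=\frac{N_c\,m_t^2}{256\pi^3M_H^3\Lambda^4}\int_{m_t^2}^{\Delta^2}\!ds\,\frac{(s-m_t^2)^2}{s}\sqrt{[(M_H+M_L)^2-s](\Delta^2-s)}\simeq\frac{3\times10^7\ {\rm GeV}^5}{\Lambda^4}.\tag{5.2}$$

The requirement becomes $\Lambda\gtrsim8\times10^{14}$ GeV. In addition, a generic off-diagonal portal $\lambda\eta$ gives a two-body width of $7\times10^{-16}\lambda^2$ GeV, so that $\lambda\lesssim3\times10^{-19}$.

For the isomer, Eq. (5.1) gives $\pi G^2/(2M_L^2\Delta)=9.8\times10^4$ GeV and $Z=2.7\times10^{-5}\zeta^2({\rm TeV}/\Lambda)^4$. For $n=5$, $\Lambda=10$ TeV and $\lambda=1$, we have $Z=9.9\times10^{-8}$ and the following bounds.

| $r$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| Bound on $\Gamma_r$ [GeV] | $7\times10^{-66}$ | $5\times10^{-57}$ | $2.5\times10^{-54}$ | $2.5\times10^{-53}$ | $1.3\times10^{-53}$ | $4\times10^{-55}$ |

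Their sum is $4.1\times10^{-53}$ GeV, so $\tau\ge1.6\times10^{28}$ s. The next table compares representations. The first row lists necessary conditions, and the other rows list sufficient ones.

| $n$ | Representation | States in $A$ and $B$ | $\Lambda$ [GeV] | $\lambda$ | Lifetime [s] |
|---|---|---|---|---|---|
| 1 | $\mathbf 3$ | 3 | $\gtrsim8\times10^{14}$ | $\lesssim3\times10^{-19}$ | $10^{28}$ |
| 4 | $\mathbf{15'}$ | 6 | $2.5\times10^6$ | 0.5 | $\ge1.2\times10^{28}$ |
| 5 | $\mathbf{21}$ | 7 | $10^4$ | 1 | $\ge1.6\times10^{28}$ |
| 5 | $\mathbf{21}$ | 7 | $2\times10^4$ | 1 | $\ge4\times10^{31}$ |
| 7 | $\mathbf{36}$ | 9 | $3\times10^3$ | 1 | $\ge5\times10^{41}$ |

Going from $n=1$ to $n=5$ lowers the required cutoff by about eleven orders of magnitude. The portal coupling is no longer restricted by the lifetime. The conclusion survives large Wilson coefficients: with $x=10^{-6}$, the $n=5$ bound exceeds $10^{28}$ s for $\Lambda\ge100$ TeV.

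An explicit spectrum with $n=5$ follows from $M_0=800$ GeV, $\alpha=3.6$ and $\beta=1.875$:

$$(M_0,\dots,M_5)=(800,\ 1716,\ 2012,\ 1988,\ 1630,\ 400)\ {\rm GeV}.\tag{5.3}$$

Here $G=2.02\ {\rm TeV}^2$, the six states of $A$ are the isomers, and $B$ is absolutely stable. Every interior level has a neighbor that is lighter by more than $m_t$. Equation (5.2), with the appropriate masses and the factors (3.9), gives these levels lifetimes of order $10^{-15}$ s or less at $\Lambda=10$ TeV. They disappear long before nucleosynthesis.

The barrier also protects the isomer abundance. States in chemical contact would have relative densities of order $e^{-\Delta/T}$. In Appendix B we show that the conversion $A\to B$ is already negligible when $A$ freezes out, so the two levels are independent relics.

The Higgs portal alone cannot supply enough annihilation at these masses without violating direct detection limits. As an example we therefore add a light flavor-singlet scalar $\phi$, as in secluded DM [19]. With couplings $\lambda_A$ and $\lambda_B$ to the two levels, we estimate

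$$\Omega h^2\simeq\frac{0.38}{\lambda_A^2}+\frac{0.016}{\lambda_B^2}.\tag{5.4}$$

The choice $\lambda_A=2$, $\lambda_B=0.8$ gives $\Omega h^2\simeq0.12$, with about 80% of the DM in the isomers. Direct detection is satisfied for $\lambda\le0.01$ if, as in [6], the vector operators are absent (Appendix C).

## 6 Discussion

- **What the mechanism requires.** It needs a larger representation and a sizable second-order term in the mass matrix. The ordering (3.4) itself is not tuned. The high barrier of the thermal example does need some adjustment: at $\alpha=3.6$, the range $1/2\le M_B/M_A<1$ corresponds to $1.8<\beta\le1.875$.

- **Other representations.** The proof of Eq. (2.1) does not use the spin of $S$ and extends to any $(p,q)$ of ${\rm SU}(3)_{u_R}$. There $E_{33}$ ranges from $-q$ to $p$, so at most $p+q$ units can separate two levels. The symmetric tensor is the smallest irreducible representation with a given $p+q$, since the dimension is $(p+1)(q+1)(p+q+2)/2$.

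- **Indirect searches.** Isomer decays would produce several quark jets with a broad photon spectrum ending below $\Delta$. We have only an upper bound on the rate, so we do not predict a signal. A prediction would require the top thresholds and specific Wilson coefficients.

- **Direct searches.** The two end levels differ by $n$ units of flavor, so inelastic scattering between them is negligible. The characteristic signal is elastic scattering by particles of two well-separated masses.

## 7 Summary

MFV dark matter can be multi-component without being degenerate or feebly coupled. In the rank-$n$ symmetric representation of ${\rm SU}(3)_{u_R}$, the two extreme levels of top flavor can be the lightest. This cannot happen at first order in the spurion expansion, but it occurs in an open parameter region at second order.

An all-orders selection rule assigns a quark pair or a factor $y_cy_b^2|V_{cb}|$ to each of the $n$ units between these levels. The resulting tree-level bounds, Eqs. (4.4) and (4.6), give a lifetime above $10^{28}$ s for a mass ratio of two. The cutoff can be 10 TeV for $n=5$ and 3 TeV for $n=7$. With a singlet annihilation partner, standard freeze-out can populate both levels.

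## A A bound on multi-body phase space

Consider a decay into a scalar of mass $M_L$ and $2r$ distinguishable fermions, of which the first is massless. Suppose that $\sum|{\cal M}|^2\le{\cal A}^2\prod_i2E_i$. Integrating over the scalar momentum gives

$$\Gamma\le\frac{{\cal A}^2}{2M_H}\int\prod_{i=1}^{2r}\frac{d^3p_i}{(2\pi)^3}\,\frac{2\pi}{2E_L}\,\delta\Big(M_H-E_L-\sum_iE_i\Big),\tag{A.1}$$

where $E_L=\sqrt{M_L^2+\mathbf K^2}$ and $\mathbf K=\sum_i\mathbf p_i$.

We use the delta function to integrate over $E_1$ at fixed direction. The derivative of $E_L+E_1$ with respect to $E_1$ is at least $1-|\mathbf K|/E_L>0$, so there is at most one root. At that root $E_L+|\mathbf K|\le M_H$, and therefore $E_L-|\mathbf K|\ge M_L^2/M_H$. The Jacobian times $1/(2E_L)$ is thus at most $M_H/(2M_L^2)$.

Since $E_L\ge M_L$, the root obeys $E_1\le\Delta-\sum_{i>1}E_i$. For any mass we also have $p^2dp\le E^2dE$. Hence

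$$\Gamma\le\frac{\pi{\cal A}^2}{2M_L^2}\int_0^\infty\prod_{i=1}^{2r}\frac{E_i^2\,dE_i}{2\pi^2}\,\delta\Big(\Delta-\sum_iE_i\Big)=\frac{\pi{\cal A}^2}{2M_L^2}\,\frac{\Delta^{6r-1}}{\pi^{4r}(6r-1)!}.\tag{A.2}$$

The last step is the Dirichlet integral. Setting ${\cal A}={\cal A}_r$ and multiplying by $(r!)^2$ gives Eq. (4.4).

## B Dark matter production

### B.1 Conversion between the levels

Let $n_N$ be the number density of level $N$, and let $z_N=n_N/n_N^{\rm eq}$. Denote by $\gamma_N$ the thermal rate for $N\to N+1$. Detailed balance gives a net flux $n_N^{\rm eq}\gamma_N(z_N-z_{N+1})$ between neighbors.

The interior levels decay much faster than the universe expands, so this flux has the same value $J$ on every link. Summing the differences of $z_N$ gives

$$z_0-z_5=J\sum_{N=0}^4\frac1{n_N^{\rm eq}\gamma_N}.\tag{B.1}$$

The heavier level leaves equilibrium first, so $z_0\ge z_5$. Keeping only the term $N=2$ in the sum, we find

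$$\frac J{n_0}\le\frac{n_2^{\rm eq}}{n_0^{\rm eq}}\,\gamma_2=\frac46\Big(\frac{M_2}{M_0}\Big)^{3/2}e^{-(M_2-M_0)/T}\,\gamma_2 .\tag{B.2}$$

Level $A$ freezes out at $T\simeq M_0/26\simeq31$ GeV. There the right-hand side is $3\times10^{-17}\gamma_2$, while the Hubble rate is $1.2\times10^{-15}$ GeV. Conversion is negligible for $\gamma_2\ll40$ GeV, and it decreases further as the universe cools. The dimension-6 rate, of order $T^5/\Lambda^4\sim10^{-9}$ GeV, meets this condition by many orders of magnitude.

### B.2 Freeze-out

We add the interaction $-\frac12\phi^2S^\dagger\hat\lambda_\phi S$, with $m_\phi\lesssim100$ GeV. The MFV matrix $\hat\lambda_\phi$ equals $\lambda_A$ and $\lambda_B$ on the end levels. A Higgs mixing angle of order $10^{-4}$ keeps $\phi$ in equilibrium and lets it decay promptly. The new channel $A\to B\phi\phi$ obeys the counting of Section 4.2, and its width is below $10^{-65}$ GeV.

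Each complex species annihilates with $\sigma v\simeq\lambda_i^2/(64\pi M_i^2)$. The standard $s$-wave approximation [20], with $x_f\simeq26$ and $g_*\simeq88$, gives

$$\Omega_ih^2\simeq2\times\frac{1.07\times10^9\ {\rm GeV}^{-1}\,x_f}{\sqrt{g_*}\,M_{\rm Pl}\,\sigma v}\simeq\frac{4.9\times10^{-10}\ {\rm GeV}^{-2}}{\sigma v}.\tag{B.3}$$

Summing over the six states of $A$ and over $B$ gives Eq. (5.4), with an accuracy of roughly 20%. A quartic coupling $\lambda_S|A|^2|B|^2$ opens the channel $AA^*\to BB^*$. For $\lambda_S\le0.3$ it changes the annihilation rate of $A$ by at most 4%.

## C Direct detection with nuclear recoils

Higgs exchange gives the spin-independent cross section [6]

$$\sigma_{\rm SI}\simeq\frac{\lambda^2f_N^2m_N^4}{4\pi M^2m_h^4}\simeq1.4\times10^{-44}\,\lambda^2\Big(\frac{800\ {\rm GeV}}{M}\Big)^2\ {\rm cm}^2,\tag{C.1}$$

with $f_N\simeq0.3$. For $\lambda\le0.01$, each level contributes at most about $10^{-48}\ {\rm cm}^2$ after weighting by its abundance. The LZ limit at these masses is about $10^{-47}\ {\rm cm}^2$ or weaker [21].

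At $\Lambda=10$ TeV, the scalar operator of Section 3.2 is equivalent to $\lambda\sim2\times10^{-4}$ and is negligible. The flavor-diagonal part of the vector operator would give $\sigma_{\rm SI}\sim m_N^2/(\pi\Lambda^4)\sim10^{-44}\ {\rm cm}^2$. It must therefore be absent or have a much higher scale. This restriction comes from direct detection alone, since the lifetime bounds of Section 4 include that operator.

## References

[1] R. S. Chivukula and H. Georgi, Phys. Lett. B 188 (1987) 99.

[2] G. D'Ambrosio, G. F. Giudice, G. Isidori and A. Strumia, Nucl. Phys. B 645 (2002) 155, hep-ph/0207036.

[3] A. L. Kagan, G. Perez, T. Volansky and J. Zupan, Phys. Rev. D 80 (2009) 076002, arXiv:0903.1794.

[4] B. Batell, J. Pradler and M. Spannowsky, JHEP 08 (2011) 038, arXiv:1105.1781.

[5] L. Lopez-Honorez and L. Merlo, Phys. Lett. B 722 (2013) 135, arXiv:1303.1087.

[6] F. Mescia, S. Okawa and K. Wu, JHEP 11 (2024) 114, arXiv:2408.16812.

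[7] M. Cirelli, A. Strumia and J. Zupan, arXiv:2406.01705.

[8] S. Antusch and V. Maurer, JHEP 11 (2013) 115, arXiv:1306.6879.

[9] J. Kile and A. Soni, arXiv:1104.5239.

[10] P. Agrawal, Z. Chacko, C. Kilic and C. B. Verhaaren, arXiv:1503.03057.

[11] F. Bishara, A. Greljo, J. F. Kamenik, E. Stamou and J. Zupan, arXiv:1505.03862.

[12] B. Batell, T. Lin and L.-T. Wang, arXiv:1309.4462.

[13] F. Mescia, S. Okawa, J. Swallow and C. Toni, arXiv:2601.08907.

[14] P. Walker and G. Dracoulis, Nature 399 (1999) 35.

[15] M. Goeppert-Mayer, Phys. Rev. 48 (1935) 512.

[16] M. Geller and O. Telem, arXiv:2001.11514.

[17] H. Kim and E. Kuflik, Phys. Rev. Lett. 123 (2019) 191801, arXiv:1906.00981.

[18] S. Okubo, Prog. Theor. Phys. 27 (1962) 949.

[19] M. Pospelov, A. Ritz and M. B. Voloshin, Phys. Lett. B 662 (2008) 53, arXiv:0711.4866.

[20] E. W. Kolb and M. S. Turner, *The Early Universe* (Addison-Wesley, 1990).

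[21] LZ Collaboration, J. Aalbers et al., arXiv:2410.17036.
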